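\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\rm(\alph*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BVA}{\mathrm{BV}^{\A}}
\newcommand{\WA}{W^{\A,1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the trace theorem for $\BVA$]{A Short Proof of the
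Trace Theorem for Functions of Bounded $\A$--Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Diening and Gmeineder proved that functions of bounded
$\A$-variation have $L^1$ boundary traces precisely when the first order
operator $\A$ is $\C$-elliptic. We give a short, self-contained proof. One
mollification, with radius proportional to the distance from the boundary,
maps $\BVA(\Omega)$ into $W^{1,1}(\Omega)$, and the whole theorem then
follows from Gagliardo's. The algebraic input comes from Cauchy's estimate
instead of the Nullstellensatz. The proof covers NTA domains with Ahlfors
regular boundary, and it uses no representation kernel, no projection onto
the nullspace and no Poincar\'e inequality for $\A$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim and Scope}
Given linear maps $\A_i\colon\R^N\to\R^K$, consider the operator and symbol
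\begin{equation}\label{eq:form}
  \A=\sum_{i=1}^n\A_i\partial_i,\qquad
  \A[\xi]=\sum_{i=1}^n\xi_i\A_i\quad(\xi\in\C^n).
\end{equation}
We are concerned with the trace inequality
\begin{equation}\label{eq:trace}
  \|u\|_{L^1(\partial\Omega)}\le
  c\,\big(\|u\|_{L^1(\Omega)}+\|\A u\|_{L^1(\Omega)}\big)
  \qquad\text{for all }u\in C(\overline\Omega;\R^N)\cap C^1(\Omega;\R^N).
\end{equation}
For the gradient it goes back to \textsc{Gagliardo} \cite{Gag}, and for the
symmetric gradient to \textsc{Strang \& Temam} \cite{TS}; see also
\cite{Bab}. By \textsc{Ornstein}'s theorem \cite{Orn}, $\|\A u\|_{L^1}$ does
not in general control $\|\nabla u\|_{L^1}$, so Gagliardo's inequality cannot
simply be applied to $u$. \textsc{Breit, Diening \& Gmeineder} \cite{BDG}
showed that \eqref{eq:trace} holds on all bounded Lipschitz domains if and
only if $\A$ is \emph{$\C$-elliptic}, meaning that
$\A[\xi]\colon\C^N\to\C^K$ is injective for every $\xi\in\C^n\setminus\{0\}$.
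They also constructed the trace on the space $\BVA(\Omega)$ of integrable
maps $u$ for which $\A u$ is a finite measure. Our aim is a simpler proof of
these results. It rests on the observation that Gagliardo's theorem can be
applied to a mollification of $u$ which has the same boundary values.

\subsection{Contextualisation and Earlier Proofs}
The proofs known to us start from the work of \textsc{Smith} \cite{Smi}. He
applied Hilbert's Nullstellensatz to the minors of $\A[\xi]$ and obtained
integral formulas that recover $u$ from $\A u$; see also \cite{Kal},
\cite[Sec.~3]{GRVS1} and, for formulas along curves, \cite{IMOT}. In
\cite{BDG} such a formula yields Poincar\'e inequalities on balls. Near the
boundary, $u$ is then replaced by its projections onto the nullspace of $\A$.
These are compared along chains of balls, and the trace is the limit of the
traces of the modified maps. \textsc{Diening \& Gmeineder} \cite{DG} refined
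this replacement so as to reduce trace estimates to those for the full
gradient, also in higher order. The most direct earlier route is that of
\textsc{Gmeineder, Rai\c{t}\u{a} \& Van Schaftingen} \cite{GRVS2}, who
integrate a kernel of Smith's type over the boundary of a halfspace. (They
need less than $\C$-ellipticity there, and we do not recover that refinement.)
That argument gives the inequality for smooth maps. To reach the trace
theorem on a domain, one must still localise and approximate up to the
boundary.

\subsection{Main Results}
The first two theorems are those of \cite[Thms.~1.1, 1.2, 2.6 and 4.17]{BDG},
with slight additions. The notation is explained in Section~\ref{sec:BVA}.

\begin{theorem}\label{thm:equiv}
For $\A$ as in \eqref{eq:form}, each of the following statements implies the
others.
\begin{enumerate}
\item Inequality \eqref{eq:trace} holds, with $c=c(\A,\Omega)$, on every
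  bounded Lipschitz domain $\Omega\subset\R^n$.
\item It holds on some nonempty bounded Lipschitz domain.
\item $\A$ is $\C$-elliptic.
\item The nullspace $N(\A)=\{u\in\mathcal D'(\R^n;\R^N)\colon\A u=0\}$ is
  finite dimensional.
\end{enumerate}
\end{theorem}

\begin{theorem}[Trace theorem]\label{thm:trace}
Suppose that $\A$ is $\C$-elliptic. Let $\Omega$ be a bounded Lipschitz
domain, an NTA domain with Ahlfors regular boundary, or any other open set
satisfying Assumption~\ref{ass}. There is a bounded linear operator
$\tr\colon\BVA(\Omega)\to L^1(\partial\Omega)$ with these properties:
\begin{enumerate}
\item $\tr u=u|_{\partial\Omega}$ whenever
  $u\in\BVA(\Omega)\cap C(\overline\Omega)$.
\item $\tr$ is strictly continuous, and it is the only strictly continuous
  map satisfying {\rm(a)}.
\item $\tr(\WA(\Omega))=\tr(\BVA(\Omega))=L^1(\partial\Omega)$.
\end{enumerate}
\end{theorem}

Put $d(x):=\frac12\min\{\dist(x,\R^n\setminus\Omega),1\}$. Fix a nonnegative
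$\varphi\in C_c^\infty(\B)$ with integral one, where $\B$ is the unit ball,
and set
\begin{equation}\label{eq:R}
  \cR u(x):=\int_{\B}\varphi(y)\,u\big(x+d(x)y\big)\dif y\qquad(x\in\Omega).
\end{equation}
Our trace of $u$ is the classical trace of $\cR u$. The only property of
$\Omega$ needed to estimate $\cR u$ is the classical Hardy inequality
\begin{equation}\label{eq:hardy}
  \|d^{j-1}f\|_{L^1(\Omega)}\le
  c_j\big(\|d^{j}f\|_{L^1(\Omega)}+\|d^{j}\nabla f\|_{L^1(\Omega)}\big)
  \qquad\text{for }f\in W^{1,1}_{\rm loc}(\Omega),\ j=1,2,\dots
\end{equation}

\begin{theorem}[Splitting]\label{thm:split}
If $\A$ is $\C$-elliptic and the open set $\Omega$ satisfies
\eqref{eq:hardy}, then
\[
  \|\cR u\|_{W^{1,1}(\Omega)}+\Big\|\frac{u-\cR u}{d}\Big\|_{L^1(\Omega)}
  \le c\,\|u\|_{\BVA(\Omega)}\qquad\text{for all }u\in\BVA(\Omega).
\]
\end{theorem}

The first term gives the existence, continuity and surjectivity of the
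trace. The second gives approximation up to the boundary, and hence
uniqueness. The operator $\A$ is only ever used on balls well inside
$\Omega$, so the proof is the same for NTA domains as for Lipschitz domains.

We have not found Theorem~\ref{thm:split}, or the proof of
Lemma~\ref{lem:poly} that replaces the Nullstellensatz, in the literature.
Several of the underlying ideas are borrowed. Identity \eqref{eq:smith} is
Smith's, and the reduction to the full gradient is the guiding principle of
\cite{DG}. Combining weighted interior estimates with Hardy's inequality is
how \textsc{Kondratiev \& Oleinik} \cite{KO} prove Korn's inequality; see
also \cite{DM}. Mollifiers with variable radius are classical \cite{Bur},
and averaging Taylor's formula is \textsc{Sobolev}'s device. The Gaussian
weight in Lemma~\ref{lem:poly} is that of the Bargmann--Fock space, which
\textsc{Quillen} \cite{Qui} used to study homogeneous polynomials of large
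degree. Testing with complex exponentials goes back to \textsc{Aronszajn}
\cite{Aro}.

\subsection{Organisation of the paper}
Section~\ref{sec:BVA} contains the notation and the one consequence of
$\C$-ellipticity that we need. We prove Theorem~\ref{thm:split} in
Section~\ref{sec:moll}, and deduce Theorems~\ref{thm:equiv}
and~\ref{thm:trace} in Section~\ref{sec:traces}. For Lipschitz domains the
proof ends there, given textbook facts on $W^{1,1}$. The appendix, in which
$\A$ does not occur, proves these facts under Assumption~\ref{ass}.

\section{Functions of Bounded $\A$-Variation}\label{sec:BVA}

\subsection{General Notation}
Throughout, $\Omega\subset\R^n$ is open and possibly unbounded, and target
spaces are omitted from the notation. We write $\|\cdot\|_1$ for the norm of
$L^1(\Omega)$. The boundary carries the restriction $\sigma$ of
$\mathcal H^{n-1}$. With $\delta(x):=\dist(x,\R^n\setminus\Omega)$, so that
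$d=\frac12\min\{\delta,1\}$, we define for $0<\eps\le1$
\[
  S_\eps:=\{x\in\Omega\colon\delta(x)\le2\eps\},\qquad
  \chi_\eps:=\min\{1,(\delta/\eps-1)_+\}.
\]
Thus $\chi_\eps$ is $\eps^{-1}$-Lipschitz, vanishes where $\delta\le\eps$,
and equals one on $\Omega\setminus S_\eps$. The sets $S_\eps$ decrease to the
empty set as $\eps\searrow0$. Constants implied by $\lesssim$ may depend on
$\A$, $\Omega$, the exponent $j$ and the mollifying kernels, but on nothing
else.

\subsection{Function Space Setup}
The norm on $\BVA(\Omega)$ is $\|u\|_1+|\A u|(\Omega)$, and $\WA(\Omega)$ is
the subspace where $\A u\in L^1(\Omega)$. A sequence $(u_j)$ converges
\emph{strictly} to $u$ if $u_j\to u$ in $L^1(\Omega)$ and
$|\A u_j|(\Omega)\to|\A u|(\Omega)$. We use two elementary facts. For open
$U\subset\Omega$, the variation $|\A u|(U)$ is lower semicontinuous under
$L^1$-convergence, being a supremum of $L^1$-continuous functionals. For
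bounded Lipschitz functions $\chi$, we have
\begin{equation}\label{eq:product}
  \A(\chi u)=\chi\,\A u+\A[\nabla\chi]u.
\end{equation}

\subsection{Assumptions on the Differential Operator $\A$}
Let $\A$ be $\C$-elliptic. By compactness there is $\kappa>0$ with
$|\A[\xi]\eta|\ge\kappa|\xi||\eta|$ for all $\xi\in\C^n$, $\eta\in\C^N$. We
fix once and for all an integer
\[
  k>e\,\kappa^{-2}\Big(\sum_i\|\A_i\|\Big)^2 .
\]

\begin{lemma}\label{lem:poly}
If $p$ is a homogeneous polynomial map of degree $k$ with $\A p=0$, then
$p=0$.
\end{lemma}

\begin{proof}
Suppose that $p\ne0$, and let $z$ maximise $|p(z)|e^{-|z|^2/2}$ over $\C^n$.
Then $s^ke^{-s^2|z|^2/2}$, $s>0$, is maximal at $s=1$, so $|z|^2=k$. With
$\bar z\cdot w=\sum_i\bar z_iw_i$, the entire map
$F(w):=e^{-\bar z\cdot w}p(z+w)$ satisfies
\[
  |F(w)|\le|p(z)|\,e^{(|z+w|^2-|z|^2)/2-\Re(\bar z\cdot w)}
  =|p(z)|\,e^{|w|^2/2}.
\]
Cauchy's estimate on unit circles gives $|\partial_iF(0)|\le\sqrt e\,|p(z)|$.
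Since $\partial_iF(0)=\partial_ip(z)-\bar z_ip(z)$ and $\A p=0$, we obtain
\[
  \kappa\sqrt k\,|p(z)|\le|\A[\bar z]p(z)|
  =\Big|\sum_i\A_i\partial_iF(0)\Big|\le\sqrt e\,|p(z)|\sum_i\|\A_i\|.
\]
As $p(z)\neq0$, this contradicts the choice of $k$.
\end{proof}

\begin{corollary}\label{cor:smith}
There are constant matrices $C_{\alpha\beta}\in\R^{N\times K}$ such that, for
all distributions $u$,
\begin{equation}\label{eq:smith}
  \partial^\alpha u=\sum_{|\beta|=k-1}C_{\alpha\beta}\,\partial^\beta\A u
  \qquad(|\alpha|=k).
\end{equation}
\end{corollary}

\begin{proof}
By the lemma, $\A$ has a linear left inverse on the homogeneous polynomials
of degree $k$. For smooth $u$, the operator $\A$ maps the degree $k$ part of
the Taylor expansion of $u$ at a point to the degree $k-1$ part of that of
$\A u$. Applying the left inverse gives \eqref{eq:smith} for smooth $u$, and
hence for distributions.
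\end{proof}

\section{Mollifications and Hardy Inequalities}\label{sec:moll}

In this section $\A$ is $\C$-elliptic and $u\in\BVA(\Omega)$.

\subsection{Mollification Operator}
For $\psi\in C_c^\infty(\B)$, a distribution $f$ on $\Omega$ and
$0<t<\delta(x)$, put
\[
  \cM_\psi f(x,t):=\int_{\B}\psi(y)f(x+ty)\dif y,
\]
understood as the action of $f$ on $t^{-n}\psi((\,\cdot-x)/t)$. This is a
smooth function of $(x,t)$. Differentiating under the integral and
integrating by parts, we find
\begin{equation}\label{eq:rules}
  \partial_{x_i}\cM_\psi f=\cM_\psi\partial_if
  =-t^{-1}\cM_{\partial_i\psi}f,\qquad
  \partial_t\cM_\psi f=\sum_i\cM_{y_i\psi}\,\partial_if.
\end{equation}
For $0<\theta\le1$ let $\cR_\psi^\theta f(x):=\cM_\psi f(x,\theta d(x))$ and
$\cR_\psi:=\cR_\psi^1$, so that $\cR=\cR_\varphi$. The function $\cR_\psi f$
is locally Lipschitz in $\Omega$. By \eqref{eq:rules} and $|\nabla d|\le1$,
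\begin{equation}\label{eq:chain}
  |\nabla\cR_\psi f|\le
  \sum_i\big(|\cR_\psi\partial_if|+|\cR_{y_i\psi}\partial_if|\big)
  \quad\text{a.e. in }\Omega.
\end{equation}

\begin{lemma}\label{lem:fubini}
Uniformly in $0<\theta\le1$, we have
\begin{enumerate}
\item $\|\cR^\theta_\psi\mu\|_1\lesssim|\mu|(\Omega)$ for all finite vector
  measures $\mu$ on $\Omega$;
\item $\|(\theta d)^{k-1}\cR^\theta_\psi\partial^\alpha u\|_1
  \lesssim|\A u|(\Omega)$ for $|\alpha|=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radius $r:=\theta d$ is $\frac12$-Lipschitz, so $|x-y|<r(x)$ implies
$\frac23r(y)\le r(x)\le2r(y)$. By Fubini's theorem,
\[
  \|\cR^\theta_\psi\mu\|_1\le\|\psi\|_\infty\int_\Omega
  \frac{|B(y,2r(y))|}{(\frac23r(y))^n}\dif|\mu|(y)
  =3^n|\B|\,\|\psi\|_\infty|\mu|(\Omega).
\]
This is (a). Part (b) follows, because \eqref{eq:smith} and \eqref{eq:rules}
give
\[
  (\theta d)^{k-1}\cR^\theta_\psi\partial^\alpha u
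  =(-1)^{k-1}\sum_{|\beta|=k-1}C_{\alpha\beta}\,
  \cR^\theta_{\partial^\beta\psi}\A u.\qedhere
\]
\end{proof}

\subsection{The Splitting}
Hardy's inequality carries the estimate of Lemma~\ref{lem:fubini}(b) from
order $k$ down to order one.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We claim that, for every $\psi\in C_c^\infty(\B)$,
\begin{equation}\label{eq:descent}
  \|d^{|\alpha|-1}\cR_\psi\partial^\alpha u\|_1\lesssim\|u\|_{\BVA(\Omega)}
  \qquad(1\le|\alpha|\le k).
\end{equation}
For $|\alpha|=k$ this is Lemma~\ref{lem:fubini}(b). Let $1\le|\alpha|=j<k$,
assume the claim for order $j+1$ and all kernels, and put
$f:=\cR_\psi\partial^\alpha u$. By \eqref{eq:rules},
$d^jf=(-1)^j\cR_{\partial^\alpha\psi}u$, so $\|d^jf\|_1\lesssim\|u\|_1$ by
Lemma~\ref{lem:fubini}(a). By \eqref{eq:chain} and the induction hypothesis,
$\|d^j\nabla f\|_1\lesssim\|u\|_{\BVA(\Omega)}$. Now \eqref{eq:hardy} gives
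\eqref{eq:descent} for order $j$, and the claim is proved.

Lemma~\ref{lem:fubini}(a), \eqref{eq:chain} and \eqref{eq:descent} with
$|\alpha|=1$ show that
$\|\cR u\|_{W^{1,1}(\Omega)}\lesssim\|u\|_{\BVA(\Omega)}$.

For the remainder, fix a Lebesgue point $x$ of $u$ and let
$g(t):=\cM_\varphi u(x,t)$. Then $g(0+)=u(x)$ and $g(d(x))=\cR u(x)$, and
\eqref{eq:rules} gives
$g^{(j)}(t)=\sum_{|\alpha|=j}\frac{j!}{\alpha!}
\cM_{y^\alpha\varphi}\partial^\alpha u(x,t)$. Taylor's formula at $d=d(x)$
yields
\[
  |g(0+)-g(d)|\le\sum_{1\le j<k}d^j|g^{(j)}(d)|
  +\int_0^dt^{k-1}|g^{(k)}(t)|\dif t.
\]
Dividing by $d$ and substituting $t=\theta d$, we obtain, a.e. in $\Omega$,
\[
  \frac{|u-\cR u|}{d}\lesssim
  \sum_{1\le|\alpha|<k}d^{|\alpha|-1}|\cR_{y^\alpha\varphi}\partial^\alpha u|
  +\sum_{|\alpha|=k}\int_0^1(\theta d)^{k-1}
  |\cR^\theta_{y^\alpha\varphi}\partial^\alpha u|\dif\theta.
\]
Integrate over $\Omega$ and apply \eqref{eq:descent} and
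Lemma~\ref{lem:fubini}(b).
\end{proof}

\section{Traces}\label{sec:traces}

\subsection{Assumptions on the Domain}

\begin{assumption}\label{ass}
There are $r_*>0$ and $M>2$ such that the following hold for all
$x\in\partial\Omega$ and $0<r<r_*$.
\begin{enumerate}
\item \emph{(Interior corkscrew.)} Some $z$ with $|z-x|\le r$ has
  $\delta(z)\ge r/M$.
\item \emph{(Harnack chains.)} Let $z,z'\in B(x,r)$ satisfy
  $\delta(z),\delta(z')\ge\eps$ and $|z-z'|\le2^m\eps$, where $\eps>0$ and
  $m\ge1$ is an integer. Then there is a chain of at most $Mm$ balls
  $B\subset\Omega$, each with
  $M^{-1}\diam B\le\dist(B,\partial\Omega)\le M\diam B$, such that the first
  contains $z$, the last contains $z'$, and consecutive balls intersect.
\item \emph{(Ahlfors regularity.)}
  $M^{-1}r^{n-1}\le\sigma(B(x,r))\le Mr^{n-1}$.
\end{enumerate}
\end{assumption}

Bounded Lipschitz domains satisfy this. So do, by definition, NTA domains
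with Ahlfors regular boundary; we do not need their exterior corkscrew
condition. The geometry enters only through the following facts on scalar
functions, which we apply componentwise.

\begin{proposition}\label{prop:classical}
Under Assumption~\ref{ass}:
\begin{enumerate}
\item Hardy's inequality \eqref{eq:hardy} holds.
\item $W^{1,1}(\Omega)\cap C(\overline\Omega)$ is dense in $W^{1,1}(\Omega)$.
\item Restriction to $\partial\Omega$ extends from this subspace to a bounded
  linear surjection $\tr_0\colon W^{1,1}(\Omega)\to L^1(\partial\Omega)$.
\end{enumerate}
\end{proposition}

For a bounded Lipschitz domain, (b) and (c) are Gagliardo's theorem together
with the usual density theorem. Part (a) is then the inequality
$j\int_0^1t^{j-1}|h|\dif t\le|h(1)|+\int_0^1t^j|h'|\dif t$, applied on
vertical segments in Lipschitz charts. The general case is proved in the
appendix.

\subsection{Trace Operator}

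\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By Theorem~\ref{thm:split} and Proposition~\ref{prop:classical}, the formula
\[
  \tr u:=\tr_0(\cR u)
\]
defines a bounded linear operator $\BVA(\Omega)\to L^1(\partial\Omega)$.

\emph{Part} (a). For $x_0\in\partial\Omega$ and $x\in\Omega$, the value
$\cR u(x)$ is an average of $u$ over a subset of $\Omega\cap B(x_0,2|x-x_0|)$.
If $u\in C(\overline\Omega)$, then $\cR u$ therefore extends continuously to
$\overline\Omega$ with boundary values $u|_{\partial\Omega}$.

\emph{Part} (c). By (a), $\tr$ and $\tr_0$ agree on a dense subspace of
$W^{1,1}(\Omega)$, hence on all of $W^{1,1}(\Omega)\subset\WA(\Omega)$. Since
$\tr_0$ is onto, (c) follows.

\emph{Part} (b), \emph{continuity}. We use the standard cut-off argument, as
in \cite[Lem.~4.14]{BDG}. For $f\in\BVA(\Omega)$, the map $\cR(\chi_\eps f)$
vanishes where $\delta<\frac23\eps$, so $\tr f=\tr((1-\chi_\eps)f)$. Let
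$u_j\to u$ strictly. By \eqref{eq:product},
\[
  \|\tr(u_j-u)\|_{L^1(\partial\Omega)}\lesssim
  \eps^{-1}\|u_j-u\|_1+|\A u_j|(S_\eps)+|\A u|(S_\eps).
\]
Lower semicontinuity on the open set $\Omega\setminus S_\eps$ and convergence
of the total masses give $\limsup_j|\A u_j|(S_\eps)\le|\A u|(S_\eps)$. Let
$j\to\infty$ and then $\eps\searrow0$.

\emph{Part} (b), \emph{uniqueness}. It suffices to approximate any
$u\in\BVA(\Omega)$ strictly by maps in $\BVA(\Omega)\cap C(\overline\Omega)$.
Write $u=v+w$ with $v:=\cR u$, and let a tilde denote extension by zero to
$\R^n$. As $\chi_\eps$ vanishes near $\R^n\setminus\Omega$, we have
$\A(\chi_\eps\tilde w)=\chi_\eps\widetilde{\A w}+\A[\nabla\chi_\eps]\tilde w$
in $\R^n$. The $L^1$-norm of the last term is
$\lesssim\int_{S_\eps}|w|/d\dif x$, which tends to zero by
Theorem~\ref{thm:split}. Hence $\A\tilde w=\widetilde{\A w}$.

Choose $v_j\in W^{1,1}(\Omega)\cap C(\overline\Omega)$ with $v_j\to v$ in
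$W^{1,1}(\Omega)$, and let $\varphi_j(x):=j^n\varphi(jx)$. The maps
$u_j:=v_j+\varphi_j*\tilde w$ are continuous on $\overline\Omega$ and converge
to $u$ in $L^1(\Omega)$. In $\Omega$,
\[
  \A u_j=\big(\A v_j-\varphi_j*\widetilde{\A v}\big)
  +\varphi_j*\widetilde{\A u}.
\]
The bracket tends to zero in $L^1(\Omega)$, because $\A v\in L^1(\Omega)$. The
last term has $L^1$-norm at most $|\A u|(\Omega)$. Together with lower
semicontinuity, this shows that $u_j\to u$ strictly.
\end{proof}

\subsection{Necessity of $\C$-ellipticity}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Theorem~\ref{thm:trace} gives (c)$\Rightarrow$(a), since \eqref{eq:trace} is
trivial when $\A u\notin L^1(\Omega)$. The implication (a)$\Rightarrow$(b) is
clear. If (c) holds, then by \eqref{eq:smith} the space $N(\A)$ consists of
polynomials of degree less than $k$, which gives (d).

It remains to show that (b) and (d) both fail when (c) does. Let
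$\A[\xi]\eta=0$ with nonzero $\xi\in\C^n$ and $\eta\in\C^N$. After
multiplying $\xi$ by a complex number, $a:=\Re\xi$ is a unit vector. The maps
$u_\lambda(x):=e^{\lambda\xi\cdot x}\eta$, $\lambda>0$, are linearly
independent, and their real and imaginary parts lie in $N(\A)$. So (d) fails.

Next suppose that \eqref{eq:trace} holds on a nonempty bounded Lipschitz
domain $\Omega$ with outer normal $\nu$. Apply the divergence theorem to
$|u_\lambda|\,a=|\eta|e^{\lambda a\cdot x}a$, and then \eqref{eq:trace} to
the real and imaginary parts of $u_\lambda$:
\[
  \lambda\|u_\lambda\|_1=\int_{\partial\Omega}|u_\lambda|\,a\cdot\nu\dif\sigma
  \le\|u_\lambda\|_{L^1(\partial\Omega)}\le2c\,\|u_\lambda\|_1 .
\]
This is false for $\lambda>2c$.
\end{proof}

\section{Appendix}

We prove Proposition~\ref{prop:classical}. The methods are standard: see
\cite{Res} for averaging along twisted cones, \cite{BS} for inequalities of
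the type \eqref{eq:hardy}, \cite{Jon} for density, and \cite{Mir} for the
argument for surjectivity. Put $\Lambda:=M+1$ and
$r_0:=\min\{1,r_*/(8\Lambda)\}$.

\begin{lemma}\label{lem:curve}
There is $L\ge1$ such that, for all $x\in\overline\Omega$ and $0<r\le r_0$:
\begin{enumerate}
\item There is a point $z$ with $\delta(z)\ge r$ and $|z-x|\le\Lambda r$.
\item If $\delta(z)\ge r$ and $|z-x|\le2\Lambda r$, then there is an
  $L$-Lipschitz curve $\gamma\colon[0,r]\to\overline\Omega$ from $x$ to $z$
  with $\delta(\gamma(t))\ge t/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\delta(x)\ge r$, take $z=x$. Otherwise use the corkscrew condition,
with radius $Mr$, at a boundary point nearest to $x$.

(b) Let $t_i:=2^{-i}r$ and $z_0:=z$. For $i\ge1$, let $z_i$ be given by (a)
at scale $t_i$. Then $|z_i-z_{i+1}|\le3\Lambda t_i$. We join $z_i$ to
$z_{i+1}$ by a path of length $\lesssim t_i$ on which $\delta\gtrsim t_i$. If
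$\delta(z_i)\ge4\Lambda t_i$, the segment will do. Otherwise both points lie
within $7\Lambda t_i<r_*$ of one boundary point, and there is a Harnack chain
of boundedly many balls between them. On each ball, $\delta$ is comparable to
the diameter. Since consecutive balls intersect, all diameters are comparable
to $\delta(z_i)$, and thus to $t_i$. So the polygon from $z_i$ through the
centres to $z_{i+1}$ will do. Let $\gamma$ run from $z_{i+1}$ to $z_i$ along
this path, at constant speed on $[t_{i+1},t_i]$, and set $\gamma(0):=x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Let $f\in W^{1,1}_{\rm loc}(\Omega)$, and let $x,r,z,\gamma$ be as in
Lemma~\ref{lem:curve}(b). The ball $B(\gamma(t),t/(2L))$ is contained in
\[
  \Gamma(x,t):=\{y\in\Omega\colon|y-x|\le2Lt,\ \delta(y)\ge t/(2L)\}.
\]
The mean $m(t)$ of $f$ over this ball is locally Lipschitz in $t\in(0,r]$,
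and $|m'(t)|\lesssim t^{-n}\int_{\Gamma(x,t)}|\nabla f|\dif y$. Moreover,
$m(0+)=f(x)$ if $x\in\Omega$ is a Lebesgue point of $f$, or if
$f\in C(\overline\Omega)$. In either case, writing $\langle f\rangle$ for
mean values,
\begin{equation}\label{eq:point}
  |f(x)-\langle f\rangle_{B(z,r/(2L))}|\lesssim
  I_r(x):=\int_0^r\int_{\Gamma(x,t)}|\nabla f(y)|\dif y\,\frac{\dif t}{t^n}.
\end{equation}
For $r=r_0$ we have $d\ge r_0/4$ on the ball in \eqref{eq:point}. Hence, for
every $j\ge0$,
\begin{equation}\label{eq:point0}
  |f(x)|\lesssim\int_{\Omega\cap B(x,2L)}d^j|f|\dif y+I_{r_0}(x).
\end{equation}

\emph{Hardy's inequality.} If $y\in\Gamma(x,t)$ and $t\le r_0$, then
$t\lesssim d(y)$ and $d(x)\lesssim d(y)$. Multiply \eqref{eq:point0} by
$d(x)^{j-1}\le1$ and integrate over $\Omega$. In the last term, for fixed
$y$, the integration in $x$ contributes at most a constant times
$d(y)^{j-1}t^n$, and that in $t$ a further factor $d(y)$. This proves
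\eqref{eq:hardy}.

\emph{Density.} By the Meyers--Serrin theorem, it suffices to approximate
$f\in W^{1,1}(\Omega)\cap C^\infty(\Omega)$. For $0<\eps\le r_0$ and
$x\in\overline\Omega$, put
\[
  f_\eps(x):=\int_\Omega(\eps-|x-y|)_+\,f(y)\dif y\Big/
  \int_\Omega(\eps-|x-y|)_+\dif y .
\]
The denominator is $\gtrsim\eps^{n+1}$, by Lemma~\ref{lem:curve}(a) with
$r=\eps/(4\Lambda)$. So $f_\eps$ is locally Lipschitz on $\overline\Omega$.
Since the construction preserves constants, we have for $x\in\Omega$
\[
  |f_\eps(x)-f(x)|+\eps|\nabla f_\eps(x)|\lesssim
  \eps^{-n}\int_{\Omega\cap B(x,\eps)}|f(y)-f(x)|\dif y.
\]
For $|x-y|<\eps$, we may use \eqref{eq:point} at $x$ and at $y$ with $r=\eps$
and the same $z$. This gives $|f(y)-f(x)|\lesssim I_\eps(x)+I_\eps(y)$. By
Fubini's theorem,
\[
  \int_{S_\eps}\big(\eps^{-1}|f_\eps-f|+|\nabla f_\eps|\big)\dif x
  \lesssim\eps^{-1}\int_{\{0<\delta\le3\eps\}}I_\eps\dif x
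  \lesssim\int_{\{0<\delta\le5L\eps\}}|\nabla f|\dif y\longrightarrow0
\]
as $\eps\searrow0$. Hence $f+(1-\chi_\eps)(f_\eps-f)\in C(\overline\Omega)$
converges to $f$ in $W^{1,1}(\Omega)$.

\emph{Boundedness of the trace.} Let
$f\in W^{1,1}(\Omega)\cap C(\overline\Omega)$, and integrate
\eqref{eq:point0}, with $j=0$, over $\partial\Omega$. By Ahlfors regularity
and a covering, $\sigma(B(y,s))\lesssim s^{n-1}$ for all $y\in\R^n$ and
$s\le3L$. If $x\in\partial\Omega$ and $y\in\Gamma(x,t)$, then
$\delta(y)/(2L)\le t\le2L\delta(y)$. Therefore
\[
  \|f\|_{L^1(\partial\Omega)}\lesssim\|f\|_1+\int_\Omega|\nabla f(y)|
  \int_{\delta(y)/(2L)}^{2L\delta(y)}\frac{\dif t}{t}\dif y
  \lesssim\|f\|_{W^{1,1}(\Omega)},
\]
and $\tr_0$ is defined by density.

\emph{Surjectivity.} For $g\in C_c^1(\R^n)$, the function $(1-\chi_\eps)g$
has trace $g|_{\partial\Omega}$. For small $\eps$ and $y\in S_\eps$, Ahlfors
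regularity gives $\sigma(B(y,3\eps))\gtrsim\eps^{n-1}$. By Fubini's theorem,
\[
  \|(1-\chi_\eps)g\|_{W^{1,1}(\Omega)}\lesssim
  \int_{S_\eps}|\nabla g|\dif y
  +\int_{\partial\Omega}\langle|g|\rangle_{B(x,3\eps)}\dif\sigma(x)
  \longrightarrow\|g\|_{L^1(\partial\Omega)}\qquad(\eps\searrow0).
\]
Since $\sigma$ is a Radon measure, any $h\in L^1(\partial\Omega)$ is the sum
of a series $\sum_ig_i$ with $g_i\in C_c^1(\R^n)$ and
$\sum_i\|g_i\|_{L^1(\partial\Omega)}<\infty$. If the $\eps_i$ are small
enough, then $\sum_i(1-\chi_{\eps_i})g_i$ converges absolutely in
$W^{1,1}(\Omega)$, and its trace is $h$.
\end{proof}

\end{document}
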